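\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Zodd}{\Z_{\mathrm{odd}}}
\newcommand{\Nodd}{\N_{\mathrm{odd}}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}
\title[Breathers without periodicity or decay]{Breathers for semilinear wave equations without periodicity or decay of the coefficients}
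\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71; Secondary: 35B10, 35A15}
\keywords{semilinear wave equation, breathers, dual variational method, layered media}

\begin{abstract}
We construct infinitely many time-periodic, exponentially localized solutions of $V(x)u_{tt}-u_{xx}=\pm\Gamma(x)|u|^{p-1}u$ under the spectral gap condition of Henninger, Ohrem and Reichel. Their three other assumptions on the bounded, uniformly positive potential $V$ (locally bounded variation, periodicity near infinity, sparse point spectrum) are removed. For every $p>1$, existence holds for all bounded $\Gamma\geq0$ outside a nowhere dense set, and under several explicit conditions. If $V$ consists of quarter-wave layers near infinity, periodic or not, existence holds for \emph{every} bounded nonzero $\Gamma\geq0$ as soon as $p\geq p_0(V)$. For alternating layers the threshold tends to $1$ as the contrast grows. This includes cases in which the dual variational problem has no ground state.
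\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the equation
\begin{equation}\label{eq:basic}
V(x)u_{tt}-u_{xx}=\varsigma\,\Gamma(x)|u|^{p-1}u,\qquad (x,t)\in\R^2,
\end{equation}
with $p>1$, a fixed sign $\varsigma\in\{1,-1\}$, and a coefficient $\Gamma$ in the cone
\[
\cP=\{\Gamma\in L^\infty(\R):\Gamma\geq0,\ \Gamma\not\equiv0\}.
\]
Let $T=2\pi/\omega$ and $\T=\R/T\Z$. By a \emph{breather} we mean a nonzero real function $u\in H^2(\R\times\T)$ which solves \eqref{eq:basic} almost everywhere and decays exponentially as $|x|\to\infty$, uniformly in $t$.

Our starting point is a theorem of Henninger, Ohrem and Reichel \cite[Theorem~1.1]{HOR}. Let $L=-\frac1{V}\frac{d^2}{dx^2}$, which is self-adjoint in $L^2_V(\R)=L^2(\R,V\,dx)$ with domain $H^2(\R)$. Two of their assumptions are the following.
\begin{enumerate}
\item[(H1)] $V\in L^\infty(\R)$ and $\essinf V>0$.
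\item[(H2)] $\delta_0:=\dist\big(\sqrt{\sigma(L)},\,\omega\Nodd\big)>0$.
\end{enumerate}
They also require that $V$ has locally bounded variation, that $V$ is periodic near $+\infty$ and near $-\infty$, that $\sum_{\lambda\in\sigma_p(L)}\lambda^{-s}<\infty$ for $s>\frac12$, and that $\Gamma>0$ almost everywhere. They obtain infinitely many $H^2$-solutions if either $\Gamma$ vanishes at infinity, or $V$ is periodic and $\Gamma$ converges from above to a function of the same period. In \cite[Remark~1.2]{HOR} they ask for an extension to perturbed periodic $V$ with $\inf\Gamma>0$.

There are two obstacles to such extensions.
\begin{itemize}
\item[(1)] The $L^q$-estimates in \cite{HOR} come from a formula for the spectral measure of $L$, which needs periodicity near infinity.
\item[(2)] If $\Gamma$ does not decay, approximate ground states can escape to infinity, and a ground state need not exist.
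\end{itemize}
We remove the first obstacle by estimating in the time variable first, so that the spectral measure plays no role. For the second we maximize a dual quadratic form within a single component of a superlevel set, and show that some component cannot reach infinity.

\begin{theorem}\label{thm:general}
Let $1<p<\infty$ and $\Gamma\in\cP$, and assume \textup{(H1), (H2)}. Then \eqref{eq:basic} has infinitely many breathers, with pairwise different minimal periods, in each of the following cases.
\begin{enumerate}
\item[(a)] \textup{(Vanishing along long intervals)} For every $d>0$,
\[
\liminf_{x\to+\infty}\int_x^{x+d}\Gamma=\liminf_{x\to-\infty}\int_x^{x+d}\Gamma=0 .
\]
\item[(b)] \textup{(Periodic potential)} $V$ and $\Gamma_\per\geq0$ are $X$-periodic, $\Gamma\geq\Gamma_\per$, and $\Gamma-\Gamma_\per\to0$ as $|x|\to\infty$.
\item[(c)] \textup{(Perturbed periodic potential)} For each sign there are $X^\pm$-periodic functions $V^\pm_\per$ and $\Gamma^\pm_\per\geq0$ such that $\Gamma-\Gamma^\pm_\per\to0$ as $x\to\pm\infty$ and
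\[
V=V^\pm_\per,\qquad \Gamma\geq\Gamma^\pm_\per+e^{-\beta|x|}\qquad\text{near }\pm\infty.
\]
Here $\beta>0$ is a constant depending only on $V,\omega,p$.
\item[(d)] \textup{(Generic case)} $\Gamma\notin\cN$. Here $\cN=\cN(V,\omega,p,\varsigma)$ is a nowhere dense subset of $(\cP,\|\cdot\|_\infty)$ which, for every $\Gamma_0\in\cP$, contains at most one of the functions $(1+\tau\sin\sqrt{|x|})\,\Gamma_0$, $|\tau|<1$.
\end{enumerate}
\end{theorem}

Our second result imposes no condition on $\Gamma\in\cP$. It concerns potentials which near infinity consist of layers with travel time $T/4$.
\begin{enumerate}
\item[(H3)] There is an increasing sequence $(x_j)_{j\in\Z}$ such that, for all large $|j|$, $\sqrt V$ equals a constant $Z_j$ on $I_j=(x_j,x_{j+1})$ and $Z_j(x_{j+1}-x_j)=T/4$.
\end{enumerate}
Neighboring values $Z_j$ may coincide, and the sequence $(Z_j)$ need not be periodic.

\begin{theorem}\label{thm:layered}
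Assume \textup{(H1), (H2), (H3)}. Then \eqref{eq:basic} has infinitely many breathers, with pairwise different minimal periods, for \textbf{every} $\Gamma\in\cP$ in each of the following cases.
\begin{enumerate}
\item[(a)] \textup{(Large exponent)} $p\geq p_0$, where $p_0<\infty$ depends only on $\omega$ and on $V$ near $\pm\infty$.
\item[(b)] \textup{(Any exponent, large contrast)} For large $|j|$ the quotients $Z_{j+1}/Z_j$ are alternately $\geq\rho$ and $\leq1/\rho$, where $\sqrt\rho\geq C_*\frac{p+1}{p-1}$ and $C_*$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{remark}
Cases (a) and (b) of Theorem~\ref{thm:general} contain \cite[Theorem~1.1]{HOR}. Cases (c) and (d) and Theorem~\ref{thm:layered} give extensions of the kind asked for in \cite[Remark~1.2]{HOR}. All examples in \cite{HOR} satisfy (H3). Aperiodic examples are given in Appendix~\ref{app:layers}.
\end{remark}

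\begin{remark}
The natural final statement would be that (H1) and (H2) suffice for all $p>1$ and all $\Gamma\in\cP$. We neither prove nor disprove this. For instance, the case $p=3$, $\Gamma=2+\tanh x$, with a periodic two-step potential of small contrast, is left open. We have not tried to optimize $p_0$ or $C_*$.
\end{remark}

We turn to earlier work. In homogeneous media, breathers such as those of the sine-Gordon equation are destroyed by perturbations of the nonlinearity \cite{Denzler}. In periodic media, small breathers were found by spatial dynamics in \cite{BCLS}. Variational constructions followed in \cite{HR} and, on a periodic graph, in \cite{MRS}. The spectral theory of \cite{HOR} has since been applied to Maxwell's equations \cite{Ohrem} and to rogue waves \cite{Henninger}. Both papers keep periodicity near infinity, a condition on the point spectrum, and the alternative between decay and asymptotic periodicity.

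Several of our tools are known. The dual method was used for the vibrating string in \cite{BCN} and for breathers in \cite{MS,Ohrem}. Multiplicity through the periods $T/m$ is taken from \cite{HOR}. Proposition~\ref{prop:thick} is a variant of Lions' comparison with the problem at infinity \cite{Lions}, localized in the spirit of \cite{dPF}. Translated periodic ground states serve as test functions for Schr\"odinger equations with an interface in \cite{DPR}. The linear estimates adapt the usual embedding argument for $X^{s,b}$-spaces \cite[Section~2.6]{Tao} and the method of Combes and Thomas \cite{CT}. Theorem~\ref{thm:layered}(b) is a weak coupling result, comparable to \cite{MA} for lattices. The main new step is the proof of Theorem~\ref{thm:layered}(a), which needs no weak coupling. For large $p$ and $m$ we compare the dual problem with a quadratic form on a simplex, as in \cite{Motzkin}, and show that the almost maximizers of this form cannot move far along a continuous path.

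Section~\ref{sec:proof} proves both theorems, using the linear estimates of Section~\ref{sec:linear}. Appendix~\ref{app:simplex} treats the quadratic form on the simplex. Appendix~\ref{app:layers} computes the Green function of a layered potential and lists examples.

\section{Proof of the main results}\label{sec:proof}

\subsection{The dual problem}
Rescaling $t$ and replacing $V$ by $\omega^2V$, we assume from now on that $\omega=1$. The torus $\T=\R/2\pi\Z$ carries the measure of total mass $1$. Unless indicated otherwise, $L^a$ and $H^1$ are spaces over $\R\times\T$, and $\langle\cdot,\cdot\rangle$ is the unweighted pairing. For $A\subset\R$, we write $\one_A$ also for multiplication by the indicator of $A\times\T$. Put
\[
q=p+1,\qquad r=q'=1+\tfrac1p\in(1,2).
\]
By (H2), the operator $R_k=(-\frac{d^2}{dx^2}-k^2V)^{-1}=(L-k^2)^{-1}V^{-1}$ is bounded and self-adjoint on $L^2(\R)$ for odd $k$. For $m\in\Nodd$ let
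\[
\cR f=\cR_mf=\sum_{k\in\Zodd}(R_{mk}\hat f_k)(x)\,e^{ikt},
\]
where $\hat f_k$ are the Fourier coefficients in $t$. This operator inverts $m^2V\partial_t^2-\partial_x^2$ on $\pi$-antiperiodic functions. By Proposition~\ref{prop:linear} below,
\[
K=\tfrac{2m}{\pi}\,\varsigma\,\Gamma^{1/q}\cR\,\Gamma^{1/q}:L^r\to L^q
\]
is bounded and symmetric, $\one_IK$ is compact for bounded $I$, and
\begin{equation}\label{eq:off}
\|\one_AK\one_B\|_{L^r\to L^q}\leq Ce^{-\kappa\dist(A,B)/p}.
\end{equation}
The factor $2m/\pi$ only simplifies later formulas. For real $v\in L^r$ and $E\subset\R$ set
\begin{gather*}
Q(v)=\langle Kv,v\rangle,\qquad \Sigma=\{v:\|v\|_r=1\},\qquad \mu_v(E)=\|\one_Ev\|_r^r,\\
\Lambda(E)=\sup\{Q(v):\|v\|_r\leq1,\ v=\one_Ev\},\qquad
\Lambda=\Lambda(\R),\qquad \Lambda^\pm=\lim_{d\to\infty}\Lambda(\pm(d,\infty)).
\end{gather*}
We call $\mu_v(E)$ the mass of $v$ in $E$. We call $m$ \emph{good} if there are $v\in L^r\setminus\{0\}$ and $\lambda>0$ with
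\begin{equation}\label{eq:dual}
Kv=\lambda|v|^{r-2}v .
\end{equation}
Multiplying $\Gamma$ by a positive constant does not affect this property.

\begin{lemma}\label{lem:regular}
Let $v\neq0$ solve \eqref{eq:dual} with $\lambda>0$. Then $v$ is a multiple of $\Gamma^{p/q}|u|^{p-1}u$, where $u$ is $\pi$-antiperiodic, $|u|\leq Ce^{-\kappa|x|/2}$, and $u(x,mt)$ is a breather.
\end{lemma}

The proof is given in Section~\ref{sec:regular}. The breather $u(x,mt)$ is not constant in $t$, so its minimal period lies in $(0,2\pi/m]$. Both theorems therefore follow once we show that infinitely many $m$ are good.

\begin{lemma}\label{lem:positive}
$\Lambda>0$ for all $\Gamma\in\cP$ and $m\in\Nodd$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ such that $E=\{\Gamma>\eps\}$ has positive measure, and let $k\in m\Nodd$. By (H1) there are $\ell_1,\ell_2>0$, independent of $k$, with the following property. The form $b_k(\psi)=\int(\psi'^2-k^2V\psi^2)\,dx$ is positive definite on $H^1_0(J)$ for intervals with $|J|<\ell_1/k$, and takes a negative value there if $|J|>\ell_2/k$.

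If $\varsigma=1$, choose density points $z_0<z_1<z_2$ of $E$ with $z_2-z_0<\ell_1/k$, and $\psi\in H^1_0(z_0,z_2)$ with $\psi(z_1)=1$. If $\varsigma=-1$, take $k$ large. Lebesgue's density theorem then provides density points $z_0<\dots<z_n$ of $E$ with $z_i-z_{i-1}<\ell_1/k$ and $z_n-z_0>\ell_2/k$. Choose $\psi\in H^1_0(z_0,z_n)$ with $b_k(\psi)<0$.

In both cases replace $\psi$ on each $(z_{i-1},z_i)$ by the minimizer of $b_k$ with the same boundary values. Then $\varsigma b_k(\psi)>0$, and $f_0=-\psi''-k^2V\psi$ is a combination of Dirac masses at the $z_i$. Now $R_k:H^{-1}(\R)\to H^1(\R)$ is bounded and $\langle R_kf_0,f_0\rangle=b_k(\psi)$. Moreover, $f_0$ is an $H^{-1}$-limit of bounded, compactly supported functions vanishing outside $E$. One such function $f$ satisfies $\varsigma\langle R_kf,f\rangle>0$, and $v=\Gamma^{-1/q}f\cos(kt/m)$ has $Q(v)>0$.
\end{proof}

\begin{lemma}\label{lem:trap}
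\textup{(i)} Let $\ell>0$ and let $\cO\neq\emptyset$ be a path component of $\{v\in\Sigma:Q(v)>\ell\}$. If $\inf_{v\in\cO}\mu_v(I)>0$ for some bounded set $I$, then $m$ is good.

\textup{(ii)} If $V$ and $\Gamma$ are $X$-periodic, then $Q$ attains the value $\Lambda$ on $\Sigma$.
\end{lemma}
\begin{proof}
(i) Let $\lambda=\sup_\cO Q>\ell$. Ekeland's principle \cite{Ekeland} on the complete metric space $\overline\cO$ gives $v_n\in\overline\cO$ with $Q(v_n)\to\lambda$ and $Q(v)\leq Q(v_n)+\frac1n\|v-v_n\|_r$ for all $v\in\overline\cO$. Since $\Sigma$ is locally path connected, $\cO$ contains a neighborhood of $v_n$ in $\Sigma$ as soon as $Q(v_n)>\ell$. Inserting $v=(v_n+sh)/\|v_n+sh\|_r$ with $h\in L^r$ and letting $s\to0$ yields
\[
Kv_n-Q(v_n)|v_n|^{r-2}v_n\to0\quad\text{in }L^q .
\]
Along a subsequence $v_n\rightharpoonup v$, and then $Kv_n\to Kv$ in $L^q_{\mathrm{loc}}$. So $|v_n|^{r-2}v_n\to Kv/\lambda$ in $L^q_{\mathrm{loc}}$, which implies $v_n\to v$ in $L^r_{\mathrm{loc}}$. Hence $v$ solves \eqref{eq:dual}, and $\mu_v(I)>0$.

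(ii) Construct $v_n$ in the same way with $\Sigma$ in place of $\overline\cO$. By \eqref{eq:off} and Young's inequality for sequences,
\[
Q(v_n)\leq C\sum_j\mu_{v_n}([jX,jX+X])^{2/r}\leq C\sup_j\mu_{v_n}([jX,jX+X])^{2/r-1}.
\]
After translations by multiples of $X$, the mass of $v_n$ in $[0,X]$ is thus bounded below. As before we obtain a solution of \eqref{eq:dual} with $\lambda=\Lambda$ and $0<\|v\|_r\leq1$. Then $\Lambda\|v\|_r^r=Q(v)\leq\Lambda\|v\|_r^2$ forces $\|v\|_r=1$.
\end{proof}

\begin{lemma}\label{lem:cut}
For every $\eps>0$ there is $d>0$ with the following property. If $v\in\Sigma$, then each closed interval of length $d$ contains a point $z$ such that
\[
|\langle K\one_Av,\one_Bv\rangle|\leq\eps\qquad\text{for all measurable }A\subset(-\infty,z],\ B\subset[z,\infty).
\]
\end{lemma}
\begin{proof}
Let $d=n^2$. The interval contains some $[z,z+n]$ of mass at most $1/n$. Splitting $B$ at $z+n$ and using \eqref{eq:off} gives the bound $\|K\|n^{-1/r}+Ce^{-\kappa n/p}$. Take $n$ large.
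\end{proof}

We call a measurable set $E\subset\R$ \emph{thick} if both $E\cap(0,\infty)$ and $E\cap(-\infty,0)$ contain arbitrarily long intervals.

\begin{proposition}\label{prop:thick}
If $m$ is not good, then $\Lambda(E)=\Lambda$ for every thick set $E$. In particular, $\Lambda=\max\{\Lambda^+,\Lambda^-\}$.
\end{proposition}
\begin{proof}
Suppose $E$ is thick and $\Lambda(E)<\Lambda$. Then $\ell_0=\max\{\Lambda(E),2^{1-2/r}\Lambda\}<\Lambda$. Fix $\ell\in(\ell_0,\Lambda)$ and a compactly supported $v_0\in\Sigma$ with $Q(v_0)>\ell$. Take $d$ from Lemma~\ref{lem:cut} for $\eps=(\ell-\ell_0)/8$. Choose $I=[a_-,a_+]$ with $\mu_{v_0}(I)=1$ such that the intervals $[a_\pm-d,a_\pm+d]$ are disjoint and contained in $E$.

Let $v\in\Sigma$ have $\mu_v(I)=\frac12$. Using Lemma~\ref{lem:cut}, cut $v$ at one point in each of the four intervals $[a_\pm-d,a_\pm]$ and $[a_\pm,a_\pm+d]$. Call the pieces $v_1,\dots,v_5$, from left to right. The pieces $v_2,v_4$ are supported in $E$, and each of the others has mass at most $\frac12$. So $Q(v_i)\leq\ell_0\|v_i\|_r^r$ for all $i$, and
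\[
Q(v)\leq\sum_{i=1}^5Q(v_i)+8\eps\leq\ell .
\]
Consequently $\mu_v(I)>\frac12$ on the path component of $v_0$ in $\{Q>\ell\}$, and $m$ is good by Lemma~\ref{lem:trap}.

For the last assertion take $E=\{|x|>d\}$. By \eqref{eq:off} and $r<2$, we have $\Lambda(E)\to\max\{\Lambda^+,\Lambda^-\}$ as $d\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We indicate the dependence on $\Gamma$ by a subscript where necessary. Suppose $\tilde\Gamma\geq c\,\Gamma$ on $E$ with $c>0$, and $v=\one_Ev$. Put $\tilde v=(\Gamma/\tilde\Gamma)^{1/q}v$, with $0/0=0$. Then
\begin{equation}\label{eq:mono}
Q_{\tilde\Gamma}(\tilde v)=Q_\Gamma(v),\qquad\|\tilde v\|_r\leq c^{-1/q}\|v\|_r,\qquad\text{and so}\qquad\Lambda_{\tilde\Gamma}(E)\geq c^{2/q}\Lambda_\Gamma(E).
\end{equation}
In cases (a)--(c) we show that every $m$ is good.

\medskip
\emph{Case (a).} The union $E_\eps$ of all intervals $J=[j,j+1]$, $j\in\Z$, with $\int_J\Gamma^2\leq\eps$ is thick. For such $J$, H\"older's inequality gives $\|\one_J\Gamma^{1/q}v\|_{(2q)'}\leq\eps^{1/(2q)}\|\one_Jv\|_r$. Proposition~\ref{prop:linear}(iii) with $b=2q$ and Young's inequality yield $\Lambda(E_\eps)\leq C\eps^{1/q}$. For small $\eps$ this is less than $\Lambda$, and Proposition~\ref{prop:thick} applies.

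\medskip
\emph{Case (b).} Since $\Gamma^{1/q}-\Gamma_\per^{1/q}\to0$, translation invariance gives $\Lambda^\pm=\Lambda_{\Gamma_\per}$. Suppose $m$ is not good. Then $\Lambda_{\Gamma_\per}=\Lambda>0$, and Lemma~\ref{lem:trap}(ii) provides a maximizer for $\Gamma_\per$. By \eqref{eq:mono} it yields $\tilde v$ with $\|\tilde v\|_r\leq1$ and $Q(\tilde v)=\Lambda$. Thus $\tilde v$ maximizes $Q$ on $\Sigma$ and solves \eqref{eq:dual}, a contradiction.

\medskip
\emph{Case (c).} Translating compactly supported Weyl sequences shows that the spectra belonging to $V^\pm_\per$ are contained in $\sigma(L)$. So $V^\pm_\per$ satisfy (H1) and (H2). Take $\kappa$ admissible in Proposition~\ref{prop:linear} for all three potentials, and set $\beta=\kappa/(5p)$. By Proposition~\ref{prop:linear}(iv), $\Lambda^\pm$ is the supremum for the periodic pair $(V^\pm_\per,\Gamma^\pm_\per)$.

Suppose $m$ is not good. After a reflection we may assume $\Lambda=\Lambda^+$. Let $v\in\Sigma$ be a maximizer for $(V^+_\per,\Gamma^+_\per)$. By Lemma~\ref{lem:regular}, $|v|\leq Ce^{-\kappa|x|/2}$. For large $z\in X^+\N$ put
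\[
v_z(x,t)=\one_{(z/2,\infty)}(x)\,\big(\Gamma^+_\per(x)/\Gamma(x)\big)^{1/q}\,v(x-z,t).
\]
The decay of $v$ and Proposition~\ref{prop:linear}(iv) give $Q(v_z)\geq\Lambda-Ce^{-\kappa z/(4p)}$. On the other hand $r/q=1/p$, and concavity gives
\[
(\Gamma^+_\per/\Gamma)^{1/p}\leq1-\frac{e^{-\beta x}}{p\|\Gamma\|_\infty}\qquad\text{for }x>z/2 .
\]
Hence $\|v_z\|_r^r\leq1-ce^{-\beta z}$ with $c>0$, and $Q(v_z)\leq\Lambda(1-ce^{-\beta z})$. The two bounds contradict each other for large $z$.

\medskip
\emph{Case (d).} Let $\cN$ be the set of $\Gamma\in\cP$ for which only finitely many $m$ are good. We claim that, for $\Gamma_1,\Gamma_2\in\cN$ and $c_1,c_2>0$,
\begin{equation}\label{eq:rigid}
\Gamma_2\geq c_1\Gamma_1\text{ on a thick set and }\Gamma_2\leq c_2\Gamma_1\text{ on a thick set}\quad\Longrightarrow\quad c_1\leq c_2 .
\end{equation}
Indeed, choose $m$ which is good for neither coefficient. Proposition~\ref{prop:thick} and \eqref{eq:mono} give $c_1^{2/q}\Lambda_{\Gamma_1}\leq\Lambda_{\Gamma_2}\leq c_2^{2/q}\Lambda_{\Gamma_1}$, and $\Lambda_{\Gamma_1}>0$.

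Let $h(x)=\sin\sqrt{|x|}$. The sets $\{h\geq\frac12\}$ and $\{h\leq0\}$ are thick. For $-1<\tau_1<\tau_2<1$, the quotient $(1+\tau_2h)/(1+\tau_1h)$ is a strictly increasing function of $h$. So by \eqref{eq:rigid} the functions $(1+\tau_ih)\Gamma_0$ cannot both lie in $\cN$.

Finally let $U\subset\cP$ be open and nonempty. After shrinking $U$, all its elements have positive essential infimum. If $U$ contains some $\Gamma_1\in\cN$, choose $\tau>0$ so small that $(1+\tau h)\Gamma_1\in U$. The ball of radius $\frac\tau5\essinf\Gamma_1$ about this function misses $\cN$, by \eqref{eq:rigid} with $c_1=1+\frac{3\tau}{10}$ and $c_2=1+\frac\tau5$. So $\cN$ is nowhere dense. \qed

\subsection{Proof of Theorem~\ref{thm:layered}}
We describe the situation at $+\infty$. Everything applies at $-\infty$ after a reflection.

By Lemma~\ref{lem:green}, $V$ agrees near $+\infty$ with a potential $V^+$ which satisfies (H1), (H2) and is layered on all of $\R$. From now on $x_j,I_j,Z_j$ refer to $V^+$, and $K^+,Q^+$ belong to the pair $(V^+,\Gamma)$. The lemma provides numbers $S_j$ and constants $c_0,C_0>0$ with
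\begin{equation}\label{eq:drift}
c_0(j-i)-C_0\leq S_j-S_i\leq C_0(j-i)\qquad(i\leq j).
\end{equation}
Put $M_{ij}=M_{ji}=e^{S_i-S_j}$ for $i\leq j$, and $y(x)=\int_{x_0}^x\sqrt{V^+}$. By the same lemma, the symmetric operator $\frac{2m}\pi\varsigma\cR_m$ for $V^+$ has the integral kernel
\begin{equation}\label{eq:kernel}
\frac{M_{ij}}{\sqrt{Z_iZ_j}}\;g\big(\varsigma my(x),\varsigma my(x'),t-t'\big)\qquad(x\leq x',\ x\in I_i,\ x'\in I_j),
\end{equation}
where
\[
g(Y,Y',\tau)=\frac14\sum_{\sigma,\sigma'\in\{1,-1\}}\sgn\sin(Y+\sigma Y'+\sigma'\tau).
\]
We use three properties of $g$: it is $2\pi$-periodic in each variable, $|g|\leq1$, and
\begin{equation}\label{eq:plateau}
g(Y,Y',\tau)=1\qquad\text{if }|Y'|+|\tau|<Y<\pi/2 .
\end{equation}
For fixed $m$, Proposition~\ref{prop:linear}(iv) gives
\begin{equation}\label{eq:far}
\|\one_{(z,\infty)}(K-K^+)\one_{(z,\infty)}\|\to0\qquad\text{as }z\to\infty.
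\end{equation}

Let $\gamma_j=\int_{I_j}\Gamma\,dx$ and $w_j=\gamma_j^{1/q}Z_j^{-1/2}$. We compare $Q^+$ with the form
\begin{equation}\label{eq:F}
F(\mu)=\sum_{i,j}M_{ij}w_iw_j\mu_i\mu_j\quad\text{on}\quad\Delta=\Big\{\mu\in\ell^1(\Z):\mu_j\geq0,\ \sum_j\mu_j\leq1\Big\},
\end{equation}
which does not depend on $m$. Let $\Delta_n$ be the set of $\mu\in\Delta$ vanishing for $j<n$. With $v_j=\one_{I_j}v$, H\"older's inequality and $|g|\leq1$ give
\begin{equation}\label{eq:block}
|\langle K^+v_i,v_j\rangle|\leq M_{ij}w_iw_j\|v_i\|_r\|v_j\|_r .
\end{equation}

\begin{lemma}\label{lem:upper}
There is $C_1=C_1(c_0,C_0)$ such that, for $p\geq2$ and all $v$ supported in $\{x\geq x_n\}$ with $\|v\|_r\leq1$,
\[
Q^+(v)\leq F\big((\mu_v(I_j))_j\big)+\frac{C_1}p\sup_{j\geq n}w_j^2 .
\]
\end{lemma}
\begin{proof}
Let $a_j=\|v_j\|_r$ and $\mu_j=a_j^{r}$. Then $0\leq a_j-\mu_j\leq\frac1pa_j|\log a_j|\leq\frac2pa_j^{3/4}$. Since $r\leq\frac32$, this gives $\|a-\mu\|_{\ell^2}\leq2/p$. Also $\|a+\mu\|_{\ell^2}\leq2$, and the matrix $M$ is bounded on $\ell^2$ by \eqref{eq:drift}. So \eqref{eq:block} yields
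\[
Q^+(v)\leq F(a)\leq F(\mu)+\tfrac4p\|M\|\sup_{j\geq n}w_j^2.\qedhere
\]
\end{proof}

At high frequencies this bound is almost attained. The reason is that each layer then contains many wavelengths, so that a test function can be placed where $g=1$.

\begin{lemma}\label{lem:lower}
Let $N\geq3$ and $D\geq0$ be integers, and let $F_0>0$. Let $\mu^n\in\Delta$ be supported in sets $A_n\subset\Z$ of diameter at most $D$. Assume that
\[
\min A_n\to\infty,\qquad\inf_n\min_{j\in A_n}w_j>0,\qquad F(\mu^n)\geq F_0 .
\]
Then for every sufficiently large $m$ there are infinitely many $n$ for which some $v\in\Sigma$, supported in the layers $I_j$ with $j\in A_n$, satisfies
\[
Q^+(v)\geq\big(128N^3(D+1)^2\big)^{-2/q}\big(1-\tfrac2N\big)F_0 .
\]
\end{lemma}
\begin{proof}
Pass to a subsequence on which $n_1=N\cdot\#A_n$ is constant. Divide each $I_j$, $j\in A_n$, into $N$ intervals on which $\Gamma$ has integral $\gamma_j/N$. Number these intervals $J_1,\dots,J_{n_1}$ from left to right. Let $h=\pi/(4n_1)$ and
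\[
\Theta_l=\big(\tfrac\pi2-(2l-1)h,\ \tfrac\pi2-(2l-2)h\big),\qquad E_l=\{x\in J_l:\varsigma my(x)\in\Theta_l+2\pi\Z\}.
\]
The arcs $\Theta_l\subset(0,\frac\pi2)$ have length $h$, are arranged in decreasing order, and are separated by gaps of length $h$.

Consider the image of the probability measure $\Gamma\one_{J_l}dx/\int_{J_l}\Gamma$ under the map $x\mapsto y(x)\bmod2\pi$. Its density is bounded uniformly in $n$, because $\gamma_j$ is bounded below for $j\in A_n$. Along a further subsequence, these densities converge weakly-$*$ to a probability density, for each $l$. As $m\to\infty$, the functions $\one_{\Theta_l+2\pi\Z}(\varsigma m\,\cdot)$ converge weakly-$*$ to $h/(2\pi)$. Hence, for every large $m$ and all $n\geq n(m)$ in the subsequence,
\[
\int_{E_l}\Gamma\geq\frac h{4\pi}\int_{J_l}\Gamma\qquad(l=1,\dots,n_1).
\]
Fix such $m$ and $n$, and write $\mu=\mu^n$ and $P_l=E_l\times(0,h)$. If $J_l\subset I_j$, then
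\[
\int_{P_l}\Gamma\geq\frac{h^2\gamma_j}{8\pi^2N}\geq\frac{\gamma_j}{C_2},\qquad C_2:=128N^3(D+1)^2 .
\]
Define $v=\sum_l\alpha_l\Gamma^{1/r}\one_{P_l}$, where $\alpha_l\int_{P_l}\Gamma=\gamma_j^{1/q}\mu_j/N$ for $J_l\subset I_j$. The $l$-th summand has $L^r$-norm $(\gamma_j/\int_{P_l}\Gamma)^{1/q}\mu_j/N$. Therefore $\|v\|_r\leq C_2^{1/q}$.

By \eqref{eq:plateau}, the factor $g$ in \eqref{eq:kernel} equals $1$ on $P_l\times P_{l'}$ whenever $l<l'$. So an ordered pair $l\neq l'$ with $J_l\subset I_i$ and $J_{l'}\subset I_j$ contributes exactly $M_{ij}w_iw_j\mu_i\mu_j/N^2$ to $Q^+(v)$. A pair $l=l'$ contributes at least $-w_j^2\mu_j^2/N^2$. It follows that
\[
Q^+(v)\geq F(\mu)-\frac2N\sum_jw_j^2\mu_j^2\geq\Big(1-\frac2N\Big)F_0,
\]
and it remains to normalize $v$.
\end{proof}

If $w_j\to0$ at both ends, Theorem~\ref{thm:general}(a) applies. We exclude this case and show that every large $m$ is good.

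\medskip
\emph{Case (a), Part 1: choice of $p_0$.} Take $c_0,C_0$ valid at both ends, and let $\delta,D_0,D$ be the corresponding constants of Proposition~\ref{prop:simplex}. Put $\eps=\delta/16$ and fix an integer $N\geq8/\eps$. Choose $p_0\geq2$ such that
\[
C_1/p\leq\eps\qquad\text{and}\qquad\big(128N^3(D_0+1)^2\big)^{-2/q}\geq1-\eps/4\qquad\text{for }p\geq p_0 .
\]
These choices do not involve $\Gamma$.

\medskip
\emph{Part 2: the levels.} Let $F^+=\lim_n\sup_{\Delta_n}F$, and let $F^-$ be the corresponding number at $-\infty$. At each end it is at least $\limsup w_j^2$. After reflecting and multiplying $\Gamma$ by a constant, we may assume $1=F^+\geq F^-$.

Apply Proposition~\ref{prop:simplex}(i), with small $\eta$, to the weights $w_j\one_{j\geq n}/(\sup_{\Delta_n}F)^{1/2}$. This gives a sequence as in Lemma~\ref{lem:lower}, with diameters at most $D_0$ and $F_0=1-\eps/2$. Note that $(1-\frac\eps4)^2(1-\frac\eps2)>1-\eps$. By that lemma and \eqref{eq:far}, every large $m$ has the following property:
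\begin{equation}\label{eq:start}
\begin{gathered}
\text{for each }z\text{ there is }v_0\in\Sigma\text{ with compact support in }\{x>z\}\\
\text{and }Q(v_0)>1-\eps .
\end{gathered}
\end{equation}
Fix such an $m$, and suppose that it is not good. Lemma~\ref{lem:upper} and \eqref{eq:far} give $\Lambda^\pm\leq1+\eps$. By Proposition~\ref{prop:thick}, $\Lambda\leq1+\eps$.

\medskip
\emph{Part 3: passing to the simplex.} For given $n$, define $\mu(v)\in\Delta_n$ by $\mu(v)_j=\mu_v(I_j)$ for $j\geq n$. By Lemma~\ref{lem:upper} and \eqref{eq:far} we can fix $n$ so large that $F\leq1+\eps$ on $\Delta_n$ and
\[
Q(v)\leq F(\mu(v))+2\eps\qquad\text{if }\|v\|_r\leq1\text{ and }v\text{ is supported in }\{x\geq x_n\}.
\]
Take $d$ from Lemma~\ref{lem:cut} for $\eps/2$. We claim that, for $v\in\Sigma$,
\begin{equation}\label{eq:transfer}
Q(v)>1-\eps,\quad\mu_v([x_n+d,\infty))\geq\tfrac12\qquad\Longrightarrow\qquad F(\mu(v))\geq(1+\eps)(1-\delta).
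\end{equation}
To see this, cut $v$ at the point of $[x_n,x_n+d]$ given by Lemma~\ref{lem:cut}. The left part $v'$ has mass $\alpha\leq\frac12$, so $Q(v')\leq(1+\eps)\alpha$. With $v''=v-v'$ we get
\begin{align*}
1-4\eps&<(1+\eps)\alpha+F(\mu(v''))\\
&\leq(1+\eps)\big(\alpha+(1-\alpha)^2\big)\leq1+\eps-\alpha/2 .
\end{align*}
Thus $\alpha<10\eps$. Since $F$ has nonnegative coefficients, the first line now gives
\[
F(\mu(v))\geq F(\mu(v''))\geq1-15\eps\geq(1+\eps)(1-16\eps),
\]
which proves \eqref{eq:transfer}.

\medskip
\emph{Part 4: a trapped component.} Take $v_0$ as in \eqref{eq:start}. Let $I$ be the union of the layers whose index has distance at most $D$ from the support of $\mu(v_0)$. This set is bounded, and we choose $z$ so large that $I\subset[x_n+d,\infty)$.

Suppose that a path $(v_s)$ in $\{v\in\Sigma:Q(v)>1-\eps\}$ starts at $v_0$ and reaches $\mu_{v_s}(I)=\frac12$, for the first time at $s=s_1$. Then \eqref{eq:transfer} applies for $0\leq s\leq s_1$, and $s\mapsto\mu(v_s)$ is continuous in $\ell^1$. Proposition~\ref{prop:simplex}(ii), applied to the weights $w_j\one_{j\geq n}/\sqrt{1+\eps}$, yields $\mu_{v_{s_1}}(I)\geq\frac34$. This is impossible. So $\mu_v(I)>\frac12$ on the path component of $v_0$. By Lemma~\ref{lem:trap}, $m$ is good, contrary to our assumption.

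\medskip
\emph{Case (b).} Let $C_*=2^{18}$, $\zeta=\frac{p-1}{p+1}=\frac2r-1$, and $\theta=\rho^{-1/2}\leq2^{-18}\zeta$. By \eqref{eq:S}, the increments of $S_j$ eventually have one sign and modulus at least $\frac12\log\rho$. By \eqref{eq:drift} this sign is positive. So $M_{ij}\leq\theta^{|i-j|}$ for large $i,j$. Put $\theta'=\sum_{l\neq0}\theta^{|l|}=2\theta/(1-\theta)$.

Normalize $\Gamma$ so that the larger of the values $\limsup w_j$ at the two ends is $1$. Let $\lambda_*$ be the upper limit of $\Lambda(I)$ as the layer $I$ tends to $\pm\infty$. Lemma~\ref{lem:lower} with $D=0$, $N=4$, $F_0=\frac12$, together with \eqref{eq:far}, gives $\lambda_*\geq2^{-15}$ for large $m$.

Suppose such an $m$ is not good. By Proposition~\ref{prop:thick}, \eqref{eq:far} and \eqref{eq:block}, we have $\Lambda\leq\lambda_*+\theta'$. Let $I$ be a layer and let $v\in\Sigma$ satisfy $\mu_v(I)=\frac12$. Both $\one_Iv$ and $v-\one_Iv$ have norm $2^{-1/r}$. We estimate their interaction by \eqref{eq:off} for the part of $v$ at distance greater than $\frac12\dist(0,I)$ from $I$, and by \eqref{eq:far} and \eqref{eq:block} for the rest. This gives
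\[
Q(v)\leq2^{-\zeta}(\Lambda+\theta')+o(1)\leq2^{-\zeta}(\lambda_*+2\theta')+o(1),
\]
uniformly in $v$ as $I$ tends to infinity. Our choice of $C_*$ ensures that
\[
2\theta'<2^{-15}\zeta\log2\leq(2^\zeta-1)\lambda_*.
\]
So there are $\ell\in(0,\lambda_*)$ and a layer $I$ such that $\Lambda(I)>\ell$, while $Q(v)\leq\ell$ whenever $v\in\Sigma$ and $\mu_v(I)=\frac12$. Apply Lemma~\ref{lem:trap} to the component of a function supported in $I$ with $Q>\ell$. It shows that $m$ is good, a contradiction. \qed

\subsection{Regularity and decay}\label{sec:regular}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Since $r\neq2$, we can rescale $v$ so that $\lambda=2m/\pi$. Let $u=\varsigma\cR(\Gamma^{1/q}v)$. Then $\Gamma^{1/q}u=|v|^{r-2}v$. Hence $u\neq0$, $v=\Gamma^{p/q}|u|^{p-1}u$, and
\[
u=\cR f,\qquad f=\varsigma\Gamma|u|^{p-1}u .
\]
The function $u$ is $\pi$-antiperiodic, and therefore so is $f$. Thus $m^2Vu_{tt}-u_{xx}=f$ in the sense of distributions.

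By Proposition~\ref{prop:linear}(i), $u\in L^b$ for all $b\in[2,\infty)$. So $f\in L^2$, and part (ii) gives $u\in H^1$. Next, $f$ and $f_t=\varsigma p\Gamma|u|^{p-1}u_t$ lie in $L^a$ for $a<2$ close to $2$. By (i), $u_t=\cR f_t\in L^b$ for all $b\in[2,\infty)$. It follows that $f_t\in L^2$, and (ii) gives $u_t\in H^1$. The equation now yields $u_{xx}\in L^2$. So $u\in H^2$. In particular, $u$ is continuous and tends to zero uniformly as $|x|\to\infty$.

Let $\varphi$ be the weight \eqref{eq:weight} for $B=\{0\}$. For large $|x|$, the factor $\Gamma|u|^{p-1}$ is as small as we wish. Hence (ii) gives $\|e^\varphi u\|_2\leq C+\frac12\|e^\varphi u\|_2$, with $C$ independent of $d$. Letting $d\to\infty$ shows $e^{\kappa|x|}u\in L^2$. The inequality $\|u\|_\infty^2\leq C\|u\|_2\|u\|_{H^2}$ on the sets $[j,j+1]\times\T$ finally gives $|u|\leq Ce^{-\kappa|x|/2}$.
\end{proof}

\section{$L^q$-estimates}\label{sec:linear}

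In this section $V$ satisfies only (H1) and (H2), with $\omega=1$.

\begin{proposition}\label{prop:linear}
There is $\kappa=\kappa(V)>0$ such that the following holds for all $m\in\Nodd$ and $1<a\leq2\leq b<\infty$. The constants $C$ may depend on $m$, on the exponents and on the potentials.
\begin{enumerate}
\item[(i)] $\cR:L^a\to L^b$ is bounded, and $\one_I\cR$ is compact for bounded $I\subset\R$.
\item[(ii)] $\|e^\varphi\cR f\|_{H^1}\leq C\|e^\varphi f\|_2$ for all bounded $\varphi\in C^2(\R)$ with $|\varphi'|,|\varphi''|\leq\kappa$.
\item[(iii)] $\|\one_A\cR\one_B\|_{L^{b'}\to L^b}\leq Ce^{-\kappa\dist(A,B)/(b-1)}$ for measurable $A,B\subset\R$.
\item[(iv)] Let $\tilde V$ satisfy \textup{(H1), (H2)} and agree with $V$ near $+\infty$, and let $\tilde\cR$ be its operator. Then
\[
\|\one_{(z,\infty)}(\cR-\tilde\cR)\one_{(z,\infty)}\|_{L^{b'}\to L^b}\leq Ce^{-\kappa z/(b-1)}\qquad(z\geq0).
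\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The potential $m^2V$ satisfies (H1) and (H2) as well, so we may take $m=1$. For $N\geq1$ let
\[
\cB_Nf=\sum_{k\in\Zodd,\ |k|\geq N}\big(|L-k^2|^{-1/2}\hat f_k\big)e^{ikt},\qquad s=\frac12-\frac1b .
\]
For $\xi\in\sqrt{\sigma(L)}$ and $|k|\geq N$ we have
\[
(1+\xi)^s|\xi^2-k^2|^{-1/2}\leq(\xi+|k|)^{s-1/2}\big|\xi-|k|\big|^{-1/2}\leq N^{-1/b}\big|\xi-|k|\big|^{-1/2}.
\]
Since $1/s\in(2,\infty]$, condition (H2) shows that the sequence $(|\xi-|k||^{-1/2})_{k\in\Zodd}$ is bounded in $\ell^{1/s}$, uniformly in $\xi$. As $1/b'=s+\frac12$, the Hausdorff--Young and H\"older inequalities give
\[
\Big\|\sum_{k\in\Zodd,\ |k|\geq N}\frac{(1+\xi)^s}{|\xi^2-k^2|^{1/2}}\,c_ke^{ikt}\Big\|_{L^b(\T)}\leq CN^{-1/b}\|c\|_{\ell^2}.
\]
By the spectral theorem, $\sqrt L$ is unitarily equivalent to multiplication by a function $\xi$ on some space $L^2(\nu)$. Take the $L^2(\nu)$-norm of the last estimate. Since $b\geq2$, Minkowski's inequality yields
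\[
\|(1+\sqrt L)^s\cB_Nf\|_{L^b(\T;L^2_V(\R))}\leq CN^{-1/b}\|f\|_2 .
\]
The domain of $\sqrt L$ is $H^1(\R)$, and $\|\sqrt L\psi\|_{L^2_V}=\|\psi'\|_{L^2}$. By interpolation, the domain of $(1+\sqrt L)^s$ is $H^s(\R)$, which embeds into $L^b(\R)$. Hence
\begin{equation}\label{eq:embedding}
\|\cB_N\|_{L^2\to L^b}\leq CN^{-1/b}.
\end{equation}
The operator $\cB_1-\cB_N$ involves finitely many modes and is bounded from $L^2$ to $H^1$. By Rellich's theorem and \eqref{eq:embedding}, $\one_I\cB_1:L^2\to L^b$ is compact. Since $\cB_1$ is symmetric for the weight $V$, duality shows that $\cB_1:L^a\to L^2$ is bounded. The factorization
\[
\cR f=\cB_1\sgn(L+\partial_t^2)\,\cB_1(f/V)
\]
proves (i).

(ii) For $\xi\in\sqrt{\sigma(L)}$ and odd $k$ we have $|\xi^2-k^2|\geq\delta_0(\xi+|k|)$. With norms in $L^2(\R)$, this implies
\[
|k|\,\|R_kf\|+\|(R_kf)'\|\leq C_3\|f\|,
\]
where $C_3$ depends only on $V$. Let $\kappa=\min\{1,1/(4C_3)\}$. The function $\psi=e^\varphi R_kf\in H^2(\R)$ solves
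\[
-\psi''-k^2V\psi=e^\varphi f-2\varphi'\psi'+(\varphi'^2-\varphi'')\psi .
\]
The last two terms have norm at most $2\kappa(\|\psi'\|+\|\psi\|)$ and can be absorbed. So $|k|\|\psi\|+\|\psi'\|\leq2C_3\|e^\varphi f\|$. Squaring and summing over the modes gives (ii).

(iii) Fix a compactly supported mollifier $\chi\geq0$ with $\|\chi'\|_{L^1}\leq1$. For $d\geq0$, the weight
\begin{equation}\label{eq:weight}
\varphi=\kappa\,\chi*\min\{\dist(\cdot,B),d\}
\end{equation}
is admissible in (ii). It differs from $\kappa\min\{\dist(\cdot,B),d\}$ by at most a fixed constant. With $d=\dist(A,B)$ we obtain
\begin{equation}\label{eq:L2off}
\|\one_A\cR\one_Bf\|_2+\|\one_A\partial_x\cR\one_Bf\|_2\leq Ce^{-\kappa\dist(A,B)}\|f\|_2 .
\end{equation}
Interpolate this with the bound $L^{(2b)'}\to L^{2b}$ from (i). Since $\frac1b=\frac\vartheta2+\frac{1-\vartheta}{2b}$ for $\vartheta=\frac1{b-1}$, the Riesz--Thorin theorem gives (iii).

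(iv) Suppose $V=\tilde V$ on $(z_0,\infty)$. Let $\chi$ now be smooth, with $\chi=0$ on $(-\infty,z_0]$ and $\chi=1$ on $[z_0+1,\infty)$. Let $z>z_0+1$, let $f\in L^2$ be supported in $\{x\geq z\}$, and put $u=\cR f$. Then
\[
\chi u=\tilde\cR(f-2\chi'u_x-\chi''u).
\]
By \eqref{eq:L2off}, $\|\chi u-\tilde\cR f\|_2\leq Ce^{-\kappa z}\|f\|_2$. Interpolate as in (iii).
\end{proof}

\begin{remark}
The form domain $\mathcal H$ of the wave operator used in \cite{HOR} is the image under $\cB_1$ of the real functions in $L^2$. So the bounded and locally compact embeddings $\mathcal H\hookrightarrow L^b$, $2\leq b<\infty$, of \cite[Proposition~3.1]{HOR} hold under (H1) and (H2) alone.
\end{remark}

\appendix

\section{A quadratic form on the simplex}\label{app:simplex}

Let $(S_j)$ be any sequence satisfying \eqref{eq:drift}, and let $M_{ij}=M_{ji}=e^{S_i-S_j}$ for $i\leq j$. Define $F$ by \eqref{eq:F} with arbitrary weights $w_j\geq0$. We write $\mu(A)=\sum_{j\in A}\mu_j$. It is essential that the constants below do not depend on the weights.

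\begin{proposition}\label{prop:simplex}
There are $c_1,\eta_0,\delta\in(0,1)$ and $D_0,D\in\N$, depending only on $c_0$ and $C_0$, such that the following holds whenever $F\leq1$ on $\Delta$.
\begin{enumerate}
\item[(i)] Let $0<\eta\leq\eta_0$, $\mu\in\Delta$ and $F(\mu)\geq1-\eta^4$. Then there is a set $A\subset\Z$ of diameter at most $D_0$ such that $w_j\geq c_1$ on $A$, $\mu(A)\geq\frac34$, and $F(\one_A\mu)\geq1-7\eta$.
\item[(ii)] Let $(\mu^s)_{0\leq s\leq1}$ be an $\ell^1$-continuous path in $\Delta$ with $F(\mu^s)\geq1-\delta$. Then every $\mu^s$ has mass at least $\frac34$ within distance $D$ of the support of $\mu^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $w_j\leq1$, that $F(\mu)\leq\mu(\Z)^2$, and that $M_{ij}\leq e^{C_0-c_0|i-j|}$. Put $c_1=e^{-C_0}/2$, and choose $\eta_0\leq\frac1{16}$ with $\eta_0^4\leq c_1^2/4$.

\emph{Part 1: proof of (i).} Let $U_i=w_i\sum_jM_{ij}w_j\mu_j$, so that $F(\mu)=\sum_i\mu_iU_i$. With $\tau=\eta^2$ and the unit vector $e_i$,
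\[
1\geq F\big((1-\tau)\mu+\tau e_i\big)\geq(1-\tau)^2(1-\tau^2)+2\tau(1-\tau)U_i\geq1-2\tau+2\tau(1-\tau)U_i .
\]
Hence $U_i\leq1+2\eta^2$ for all $i$. Moreover $\sum_i\mu_i(1+2\eta^2-U_i)\leq3\eta^2$. The set $A=A(\mu)=\{i:U_i\geq1-\eta\}$ therefore satisfies
\begin{equation}\label{eq:active}
\mu(\Z\setminus A)\leq3\eta,\qquad|U_i-1|\leq\eta\quad\text{for }i\in A .
\end{equation}
It follows that $\mu(A)\geq1-4\eta\geq\frac34$ and
\[
F(\one_A\mu)\geq F(\mu)-2\sum_{i\notin A}\mu_iU_i\geq1-7\eta.
\]
For $i\in A$ we have $c_1\leq w_i\sum_je^{-c_0|i-j|}\mu_j$. So $w_i\geq c_1$. Also $\mu([i-n_0,i+n_0])\geq c_1/2$, where $n_0\in\N$ is chosen with $e^{-c_0n_0}\leq c_1/2$.

Let $i<i'$ lie in $A$, and let $b$ be an integer with $i+n_0\leq b<i'-n_0$. Both $\{j\leq b\}$ and $\{j>b\}$ have mass at least $c_1/2$. Therefore
\[
F(\mu)\leq1-\frac{c_1^2}2+X_b,\qquad X_b:=2\sum_{l\leq b<j}M_{lj}\mu_l\mu_j ,
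\]
and so $X_b\geq c_1^2/4$. But $\sum_{b\in\Z}X_b\leq2\sup_{n\geq1}ne^{C_0-c_0n}$. This bounds the number of such $b$, and gives $i'-i\leq D_0$.

\emph{Part 2: a continuous quantity that is almost discrete.} We prove (ii) with $\delta=\eta^4$, where $\eta\leq\eta_0$ is fixed below. Let $A_s=A(\mu^s)$ and $a_s=\min A_s$. After shifting the indices and adding a constant to $S$, we may assume $a_0=0$ and $S_0=0$. By \eqref{eq:drift} there is $D_1=D_1(c_0,C_0)\in\N$ such that $|S_j|\leq2+|\log c_1|$ implies $|j|\leq D_1$. Set
\[
W=\{j\in\Z:|j|\leq D_1+2D_0\},\qquad P(s)=\sum_{j\in W}e^{-S_j}w_j\mu_j^s .
\]
Suppose $A_s\subset W$, and write $a=a_s$. Every $j\in A_s$ satisfies $j\geq a$, and hence $M_{aj}=e^{S_a-S_j}$. So the sums defining $U_a$ and $w_ae^{S_a}P(s)$ have the same terms for $j\in A_s$. By \eqref{eq:active} and \eqref{eq:drift}, their remaining terms add up to $O(\eta)$. Thus $w_ae^{S_a}P(s)=1+O(\eta)$. For small $\eta$ we conclude that
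\begin{equation}\label{eq:quantized}
A_s\subset W\qquad\Longrightarrow\qquad\big|\log P(s)+S_{a_s}+\log w_{a_s}\big|\leq C_4\eta,
\end{equation}
where $C_4$ depends only on $c_0$ and $C_0$. Fix $\eta$ so small that, in addition, $(\#W+1)C_4\eta\leq1$.

\emph{Part 3: continuation.} Assume that $A_{s'}\subset W$ for all $s'\in[0,s]$. This is true for $s=0$. The image of $[0,s]$ under the continuous function $\log P$ is an interval. By \eqref{eq:quantized} it is covered by at most $\#W$ intervals of length $2C_4\eta$. Using \eqref{eq:quantized} again at $0$ and at $s$, we get
\[
|S_{a_s}+\log w_{a_s}-\log w_0|\leq2(\#W+1)C_4\eta\leq2 .
\]
Since $w_0,w_{a_s}\in[c_1,1]$, this implies $|a_s|\leq D_1$. Hence $A_s\subset[-D_1,D_1+D_0]$.

By uniform continuity there is $h>0$, independent of $s$, such that $\|\mu^s-\mu^{s'}\|_{\ell^1}<\frac12$ for $|s-s'|\leq h$. For such $s'$ the sets $A_s$ and $A_{s'}$ intersect, because $\mu^s(A_s)$ and $\mu^{s'}(A_{s'})$ are at least $\frac34$. So $A_{s'}\subset W$, and our assumption extends to $[0,s+h]\cap[0,1]$.

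After finitely many steps, $A_s\subset W$ for all $s$. Finally, $A_0\subset[0,D_0]$ meets the support of $\mu^0$. So (ii) holds with $D=D_1+3D_0$.
\end{proof}

\section{Layered potentials and examples}\label{app:layers}

We keep $\omega=1$. A potential satisfying (H1) is called \emph{layered on $\R$} if the conditions in (H3) hold for all $j$. Media whose layers have equal travel times are known as Goupillaud media \cite{Goupillaud}. Define $S_j$, up to an additive constant, by
\begin{equation}\label{eq:S}
S_j-S_{j-1}=\frac{(-1)^{j+1}}2\log\frac{Z_j}{Z_{j-1}} .
\end{equation}
These increments are bounded by (H1). They change sign if the numbering of the layers is shifted by one.

\begin{lemma}\label{lem:green}
\textup{(i)} Let $V$ be layered on $\R$ and assume \eqref{eq:drift}. Then \textup{(H2)} holds, and $\frac{2m}\pi\varsigma\cR_m$ has the kernel \eqref{eq:kernel}.

\textup{(ii)} Let $V$ satisfy \textup{(H1)--(H3)}. Then $V$ agrees near $+\infty$ with a potential which is layered on $\R$ and satisfies \eqref{eq:drift} for a suitable numbering of the layers.
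\end{lemma}

\begin{proof}
(i) The function $y(x)=\int_{x_0}^x\sqrt V$ satisfies $y(x_j)=j\pi/2$. For odd $k$ and $x\in I_j$ let
\[
\psi_1(x)=Z_j^{-1/2}e^{S_j}\sin(ky(x)),\qquad\psi_2(x)=Z_j^{-1/2}e^{-S_j}\cos(ky(x)).
\]
At $x_j$ with $j$ even, $\psi_1$ and $\psi_2'$ vanish, while $\psi_1'$ and $\psi_2$ are continuous by \eqref{eq:S}. For odd $j$ the roles of $\psi_1$ and $\psi_2$ are exchanged. So both functions solve $-\psi''=k^2V\psi$ on $\R$, and $\psi_1'\psi_2-\psi_1\psi_2'=k$.

By \eqref{eq:drift}, the symmetric kernel
\[
G_k(x,x')=\tfrac1k\,\psi_1(x)\psi_2(x')\qquad(x\leq x')
\]
is bounded by $C|k|^{-1}e^{-c|x-x'|}$. It defines a right inverse, and hence the inverse, of the self-adjoint operator $-\frac{d^2}{dx^2}-k^2V$. Its norm is at most $C/|k|$. Thus $\dist(k^2,\sigma(L))\geq c|k|$ for all odd $k$, which implies (H2).

The kernel of $\cR_m$ is $\sum_{k\in\Zodd}G_{mk}(x,x')e^{ik(t-t')}$. From $\sum_{k\in\Zodd}\frac{\sin ks}k=\frac\pi2\sgn\sin s$ we get
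\[
\sum_{k\in\Zodd}\frac{\sin(kY)\cos(kY')}k\,e^{ik\tau}=\frac\pi2\,g(Y,Y',\tau).
\]
Together with $g(-Y,-Y',\tau)=-g(Y,Y',\tau)$, this gives \eqref{eq:kernel}.

(ii) Take $k=1$ and define $\psi_1,\psi_2$ as above near $+\infty$, with $y$ normalized by $y(x_j)=j\pi/2$ for large $j$. Their $L^2$- and $H^1$-norms on $I_j$ are comparable to $e^{S_j}$ and $e^{-S_j}$, respectively. Let $\chi$ be a cutoff which rises from $0$ to $1$ in $I_{j-n}$ and returns to $0$ in $I_{j+n}$, with first and second derivatives bounded independently of $j$ and $n$. Then $\chi\psi_i=-R_1(2\chi'\psi_i'+\chi''\psi_i)$. So \eqref{eq:L2off} gives
\[
e^{\pm S_j}\leq Ce^{-cn}\big(e^{\pm S_{j-n}}+e^{\pm S_{j+n}}\big).
\]
Fix $n$ with $2Ce^{-cn}\leq e^{-1}$. Then, for all large $j$,
\[
\min\{S_{j-n},S_{j+n}\}+1\leq S_j\leq\max\{S_{j-n},S_{j+n}\}-1 .
\]
Hence the differences $S_{(l+1)n}-S_{ln}$ eventually have one sign and modulus at least $1$. After shifting the numbering if necessary, $S$ increases along this progression. Since the increments are bounded, \eqref{eq:drift} holds for all $i,j$ beyond some index $j_0$. To the left of $x_{j_0}$, continue the potential by layers for which the increments \eqref{eq:S} equal $1$. Their values $Z_j$ alternate between two positive numbers, so (H1) is preserved.
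\end{proof}

\subsection{Aperiodic potentials}
Let $(Z_j)$ be any bounded sequence with $\inf_jZ_j>0$ and $\sup_jZ_{2j}<\inf_jZ_{2j+1}$, and give the $j$-th layer the length $\pi/(2Z_j)$. The increments \eqref{eq:S} are bounded below by a positive number. By Lemma~\ref{lem:green}, (H1)--(H3) hold. The sequence may be quasiperiodic, or any realization of a random sequence within these bounds.

\subsection{Periodic and perturbed periodic potentials}
The periodic step potentials, dislocations and interfaces of \cite[Appendix~C]{HOR} are shown there to satisfy (H1) and (H2). Each of their steps has a travel time in $\frac T4\N$. Subdividing the steps gives (H3), so Theorem~\ref{thm:layered}(a) applies to all of them.

For the dislocations and $\Gamma\equiv1$, no restriction on $p>1$ is needed. Here a periodic potential is cut at $0$ and a homogeneous layer $(0,d)$ of travel time $n\pi$ is inserted. For odd $k$, the transfer matrix of this layer is $(-1)^n$ times the identity. Take a maximizer for the periodic problem, shift its right half by $d$, multiply that half by $(-1)^n$, and extend by zero to $(0,d)$. The result $v\in\Sigma$ has $Q(v)=\Lambda^+=\Lambda^-$. Either $\Lambda>\Lambda^\pm$ and Proposition~\ref{prop:thick} applies, or $v$ is a maximizer. In both cases $m$ is good.

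\subsection{Absence of ground states}
Let $V$ be periodic and satisfy (H1)--(H3), and let $\Gamma=2+\tanh x$. By \eqref{eq:mono} and translation to $+\infty$, the supremum $\Lambda$ is the same as for the constant coefficient $3$. It is not attained for any $m$. Indeed, a maximizer $v$ would give the function $(\Gamma/3)^{1/q}v$, which has norm less than $1$ and attains the value $\Lambda$ for the constant coefficient. Theorem~\ref{thm:layered} nevertheless yields infinitely many breathers for $p\geq p_0$.

\end{document}
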